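# Rota's basis conjecture for split matroids and for matroids of large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rota's basis conjecture asserts that $n$ disjoint bases of a rank-$n$ matroid can be rearranged into $n$ disjoint transversal bases. Geelen and Humphries proved it for paving matroids. We prove it for all split matroids. More generally, for $k\ge3$, if a split matroid and a strongly base orderable matroid can each be partitioned into $k$ independent sets, then they can be partitioned into $k$ common independent sets. A variant of the method proves Rota's conjecture for all matroids of girth at least $n-(\frac12-o(1))\sqrt n$.

## 1. Introduction

All matroids are finite. Given disjoint bases $B_1,\dots,B_n$ of a rank-$n$ matroid, a *transversal basis* is a basis containing exactly one element of each $B_i$.

**Rota's basis conjecture** [HR]. *The set $B_1\cup\dots\cup B_n$ can be partitioned into $n$ transversal bases.*

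### Previous results

The conjecture is known in every rank for strongly base orderable matroids (Wild [W]) and for paving matroids, that is, matroids of girth at least $n$ (Geelen and Humphries [GH]). It is also known in rank 3 [Cha], in rank 4 by computer [Che], and for vectors in characteristic zero when $n=p\pm1$ for an odd prime $p$ [HR, Dr, Gl]. Recent preprints study dimension and characteristic $p$ [P1] and random spanning trees [P2].

For arbitrary matroids, Montgomery and Sauermann [MS] find $(1-o(1))n$ disjoint transversal bases. For girth at least $n-h+1$, where $n\ge4h^2+7h+5$, Friedman and McGuinness [FM] find $n-4h^2-7h-4$.

Split matroids were introduced by Joswig and Schröter [JS]. The class is closed under minors and duality, and it properly contains the paving matroids and their duals. A split matroid of large rank can have circuits of any size. Several other exchange problems have been solved for this class; see [BS, BJM].

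### New results

**Theorem 1.** *Rota's basis conjecture holds for split matroids.*

This follows from a stronger theorem. A matroid is *strongly base orderable* if for any two bases $P,Q$ there is a bijection $\varphi:P\to Q$ such that $(P-S)\cup\varphi(S)$ is a basis for every $S\subseteq P$.

**Theorem 2.** *Let $M$ be a split matroid and $N$ a strongly base orderable matroid on the same set $E$, and let $k\ge3$. Suppose that $E$ can be partitioned into $k$ independent sets of $M$, and also into $k$ independent sets of $N$. Then $E$ can be partitioned into $k$ sets that are independent in both.*

Empty parts are allowed. Davies and McDiarmid [DM] proved this conclusion, for every $k$, when both matroids are strongly base orderable. For two arbitrary matroids satisfying the partition hypothesis, Aharoni and Berger [AB] conjectured that $k+1$ common independent sets suffice, and proved that $2k$ do. Theorem 2 confirms their conjecture when one matroid is split and the other is strongly base orderable. (For $k=2$, apply the theorem with three parts.)

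Our last theorem has the same hypotheses as the result of Friedman and McGuinness quoted above, and gives all $n$ bases.

**Theorem 3.** *Let $h\ge1$ and $n\ge4h^2+7h+5$ be integers. Rota's basis conjecture holds for every rank-$n$ matroid of girth at least $n-h+1$.*

As in [GH], the given bases are disjoint. Allowing them to overlap amounts to adding parallel elements, which need not preserve either class, and we do not treat that case.

Two standard examples show that the hypotheses of Theorem 2 are needed.

- Let $M=M(K_4)$, which is split, and let $N$ be the partition matroid whose classes are the three perfect matchings. The common bases are the stars, and the complement of a star is a triangle. So the theorem fails for $k=2$.
- For $k\ge3$, replace each edge at one vertex by $k-1$ parallel copies. Every common basis uses an even number of the three remaining edges, so there is no partition into $k$ common bases. Thus splitness cannot be dropped.

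### Method

Cameron and Mayhew [CM] showed that a connected matroid fails to be split only when it, or its dual, has a proper cyclic flat that is connected but not uniform. Section 2 rederives from this the known fact that a non-basis violates exactly one essential rank inequality.

In Section 3 we partition the ground set so as to minimise the total violation. If this is not zero, there is a single defect, which can be passed from part to part. Passing it among three parts leads to a contradiction. Section 4 deduces Theorems 1 and 2. Section 5 uses the same three-part strategy to prove Theorem 3.

Our use of tight sets follows [BKSYY, BS, BJM]. Related configurations of four flats occur in [BS, YY], and passing a defect along is reminiscent of the cascades of [BKPS].

## 2. From cyclic flats to an inequality

We write $\operatorname{rk}$ for rank and $\operatorname{cl}$ for closure. A flat is *cyclic* if it is a union of circuits. It is *proper* if its rank is neither $0$ nor $\operatorname{rk}(M)$. We use two published facts, which together can serve as the definition of a split matroid.

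**(S1)** [CM, Corollary 3.4]. A connected matroid $M$ is split if and only if the following holds for each $M'\in\{M,M^*\}$: whenever $Z$ is a proper cyclic flat of $M'$ and $M'|Z$ is connected, $M'|Z$ is uniform.

**(S2)** [JS]; see [CM, Proposition 2.5]. A matroid is split if and only if all its components are split and at most one is non-uniform.

Part (b) of the next lemma is due to Bérczi, Király, Schwarcz, Yamaguchi and Yokoi [BKSYY]. We derive it from (S1).

**Lemma 2.1.** *Let $M$ be a connected split matroid of rank $r$ on a set $E$ with $|E|\ge2$. Let $\mathcal H$ be the set of proper cyclic flats $H$ for which $M|H$ is connected.*

*(a) A set $X$ with $|X|\le r$ is independent if $|X\cap H|\le\operatorname{rk}(H)$ for all $H\in\mathcal H$.*

*(b) Distinct $H,K\in\mathcal H$ satisfy $|H\cap K|\le\operatorname{rk}(H)+\operatorname{rk}(K)-r$.*

*Proof.* The matroid $M$ has no loops or coloops. If $X$ contains a circuit $C$, then $H=\operatorname{cl}(C)$ belongs to $\mathcal H$ and $|X\cap H|>\operatorname{rk}(H)$. This proves (a).

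Let $H\in\mathcal H$. By (S1), $M|H$ is uniform. We claim that $M/H$ is connected. Otherwise, let $P$ be a component of $M/H$. Since $M/H$ has no loops or coloops, $Z=H\cup P$ is a proper cyclic flat of $M$. The restriction $M|Z$ is not uniform, because $H$ is dependent and does not span it. By (S1), $M|Z$ is disconnected.

Both $M|H$ and $(M|Z)/H$ are connected, so the components of $M|Z$ are $H$ and $P$. Hence $\operatorname{rk}(P)=\operatorname{rk}_{M/H}(P)$. Since $P$ is a component of $M/H$, we also have $\operatorname{rk}(E-P)=r-\operatorname{rk}_{M/H}(P)$. Thus $P$ separates $M$, a contradiction. This proves the claim.

Now $E-H$ is a proper cyclic flat of $M^*$, and $M^*|(E-H)=(M/H)^*$ is connected. By (S1), $M/H$ is uniform.

Let $K\in\mathcal H$ differ from $H$. A circuit in $H\cap K$ would span both $H$ and $K$, so $H\cap K$ is independent. Therefore $K-H$ is a non-empty union of circuits of $M/H$, and so it spans $M/H$. Thus $\operatorname{rk}(H\cup K)=r$, and submodularity gives (b). ∎

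## 3. The switching theorem

In this section $E$ is a set of size $kr$, and $\mathcal H$ is a family of subsets of $E$. Each $H\in\mathcal H$ has an associated integer $r_H$, and we assume
$$|H|\le kr_H,\qquad |H\cap K|\le r_H+r_K-r\quad(H\ne K).\tag{1}$$

For an $r$-element set $X$, put
$$f_H(X)=|X\cap H|-r_H.$$
We say that $H$ is *tight on* $X$ if $f_H(X)=0$, and that $X$ *violates* $H$ if $f_H(X)>0$. The *defect* $\nu(X)$ is the maximum of $0$ and all the numbers $f_H(X)$. Call $X$ *good* if $\nu(X)=0$, and *bad* otherwise.

Since $|X\cap H|+|X\cap K|=|X\cap(H\cup K)|+|X\cap H\cap K|$, assumption (1) gives, for $H\ne K$,
$$f_H(X)+f_K(X)\le0.\tag{2}$$
The case of equality gives
$$\text{if distinct }H,K\text{ are tight on }X,\text{ then }H\cap K\subseteq X\subseteq H\cup K.\tag{3}$$
By (2), $f_H(X)\ge0$ implies $\nu(X)=f_H(X)$. In particular, **if some member of $\mathcal H$ is tight on $X$, then $X$ is good.**

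We consider partitions of $E$ into $k$ sets of size $r$, called *columns*. A family $\mathcal T$ of such partitions is a *switching family* if it has the following property. For any two columns $A,B$ of any member of $\mathcal T$, there is a pairing
$$A=\{a_1,\dots,a_r\},\qquad B=\{b_1,\dots,b_r\}$$
such that, for every $S\subseteq\{1,\dots,r\}$, exchanging $a_s$ with $b_s$ for all $s\in S$ gives a member of $\mathcal T$.

We denote the two new columns by $A^S$ and $B^S$, writing $A^{ij}$ for $A^{\{i,j\}}$ and so on. The same pairs serve as a pairing for $A^S$ and $B^S$.

**Theorem 3.1.** *If $k\ge3$, every non-empty switching family contains a partition all of whose columns are good.*

For the rest of the section, suppose that $\mathcal T$ is a counterexample. Given paired columns $A,B$ and a set $G\in\mathcal H$, put
$$d_G(s)=\mathbf 1_G(a_s)-\mathbf 1_G(b_s).$$
Then
$$f_G(A^S)=f_G(A)-\sum_{s\in S}d_G(s),\qquad f_G(B^S)=f_G(B)+\sum_{s\in S}d_G(s),$$
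and $\sum_{s=1}^r d_G(s)=f_G(A)-f_G(B)$. We say that $G$ *separates* the pair $s$ if $d_G(s)\ne0$.

### 3.1. There is only one defect

A *state* is a member of $\mathcal T$ that minimises the sum of the defects of its columns.

**Lemma 3.2.** *Every state has exactly one bad column $A$, and $\nu(A)=1$. If $A$ violates $H$, then some other column $B$ has $f_H(B)<0$.*

*Proof.* By (2), a column violates at most one set. Suppose that columns $A$ and $B$ violate distinct sets $H$ and $K$, respectively. Then $f_H(B)<0$ and $f_K(A)<0$, so
$$\sum_s d_H(s)>0>\sum_s d_K(s).$$
Choose $s$ with $d_H(s)>d_K(s)$. Both $f_H(A^s)$ and $f_K(B^s)$ are non-negative. Hence
$$\nu(A^s)+\nu(B^s)=\nu(A)+\nu(B)-d_H(s)+d_K(s),$$
contradicting minimality. So all bad columns of a state violate the same set.

Let $A$ violate $H$. The sum of $f_H$ over all columns is $|H|-kr_H\le0$, so some column $B$ has $f_H(B)<0$. This column is good, by the previous paragraph. Choose $s$ with $d_H(s)=1$. Then $\nu(A^s)=\nu(A)-1$ and $\nu(B^s)\le1$. By minimality, the new partition is a state and $B^s$ is bad.

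Since $f_H(B^s)\le0$, the column $B^s$ violates a set other than $H$. Thus no column of the new state violates $H$. It follows that $A$ was the only bad column and that $\nu(A)=1$. ∎

### 3.2. Moving the defect between two columns

A *position* $(A,B;H)$ consists of a state whose bad column $A$ violates $H$, another column $B$ with $f_H(B)<0$, and a pairing of $A$ with $B$ as in the definition of a switching family. Put
$$I=\{s:d_H(s)=1\},\qquad J=\{s:d_H(s)=-1\}.$$
Then
$$|I|-|J|=1-f_H(B)\ge2.\tag{4}$$

Let $i\in I$. Then $H$ is tight on $A^i$, so $A^i$ is good. Hence $B^i$ is bad, with defect $1$. Let $H_i$ be the set it violates. Since $B$ is good,
$$f_{H_i}(B)=0,\qquad d_{H_i}(i)=1.$$
In particular $H_i\ne H$. By (2), $f_{H_i}(A)<0$, and therefore $f_{H_i}(A^i)<0$.

Thus $(B^i,A^i;H_i)$ is a position, with the same pairs. We say that it is obtained by the *move at $i$*. A second move at $i$ restores $(A,B;H)$.

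**Lemma 3.3.** *In every position the following hold.*

*(a) The sets $H_i$, for $i\in I$, are not all equal.*

*(b) If $H_i\ne H_j$, then $d_{H_i}(s)+d_{H_j}(s)\le0$ for all $s$. In particular, $d_{H_i}(j)=-1$.*

*(c) Each $H_i$ separates exactly the same pairs as $H$.*

*Proof.* First observe that
$$d_{H_i}(s)=-1\quad\text{implies}\quad d_H(s)\ne0.\tag{5}$$
Otherwise $H$ would be tight on $A^{is}$ and $H_i$ would be tight on $B^{is}$, so all columns would be good.

(a) Suppose that every $H_i$ equals $G$. Then $d_G=1$ on $I$, while $\sum_s d_G(s)=f_G(A)<0$. So $d_G=-1$ at more than $|I|$ indices. By (5) these all lie in $J$, contradicting (4).

(b) Both sets are tight on $B$. By (3), $a_s$ lies in at most one of them and $b_s$ lies in at least one.

(c) If $d_{H_i}(s)=-1$, then $H$ separates $s$ by (5). If $d_{H_i}(s)=1$, choose $j$ with $H_j\ne H_i$. Then $d_{H_j}(s)=-1$ by (b), and (5) applies again. So $H$ separates every pair that $H_i$ separates. The converse follows by reversing the move. ∎

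**Lemma 3.4.** *In every position $(A,B;H)$, the set $H$ separates every pair. In particular, $|H\cap(A\cup B)|=r$.*

*Proof.* Suppose that $H$ does not separate the pair $z$. By Lemma 3.3(c), each $H_i$ contains both or neither of $a_z,b_z$. By (3), of any two distinct sets $H_i,H_j$, exactly one contains both. This rules out three distinct sets. Together with Lemma 3.3(a), it shows that the moves from this position yield exactly two sets, say $G$ and $G'$.

We have $\sum_s(d_G(s)+d_{G'}(s))<0$, and $G$ and $G'$ separate the same pairs. Hence some $m$ satisfies $d_G(m)=d_{G'}(m)=-1$. Such an index is not in $I$, so it is in $J$ by (5). By (4), $|I|\ge3$. We may therefore choose distinct $i,j,l\in I$ with, say,
$$H_i=H_j=G,\qquad H_l=G'.$$
Lemma 3.3(b) gives $d_G(l)=d_{G'}(i)=d_{G'}(j)=-1$.

Exchange the pairs $l$ and $m$. The values of $f_H$ do not change, and $G'$ is tight on $B^{lm}$. So $(A^{lm},B^{lm};H)$ is a position. Since $H$ does not separate $z$, the moves from this position also yield exactly two sets.

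Moves at $m$, $i$ and $j$ are available there. The move at $m$ yields $G'$. The moves at $i$ and $j$ yield sets containing $a_i$ and $a_j$, respectively, and neither element is in $G'$. So these two moves yield the same set $G''$, and
$$f_{G''}(B^{lmij})=2.$$
But $f_G(B^{lmij})=-1-1+1+1=0$, so $B^{lmij}$ is good. This is a contradiction. ∎

Fix a position $(A,B;H)$ and put $U=A\cup B$. Let $\mathcal P$ be the set of positions obtained from it by sequences of moves, including the empty sequence. Call $F\in\mathcal H$ *active* if $\mathcal P$ contains a position $(X,Y;F)$. By Lemma 3.3(a), there are at least three active sets.

**Lemma 3.5.**

*(a) Every element of $U$ lies in $X\cap F$ for some $(X,Y;F)\in\mathcal P$.*

*(b) For every active $G$, there is $(X,Y;K)\in\mathcal P$ with*
$$K\ne G,\qquad X\cap G\cap K\ne\emptyset,\qquad |X\cap G|=r_G-1.$$

*Proof.* Moves are reversible, so any member of $\mathcal P$ can serve as the initial position. It is therefore enough to prove (b) for $G=H$.

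Choose $i,j\in I$ with $H_i\ne H_j$. Since $d_{H_i}(j)=-1$, we can move at $i$ and then at $j$. Thus $\mathcal P$ contains positions
$$(A,B;H),\quad(B^i,A^i;H_i),\quad(B^j,A^j;H_j),\quad(A^{ij},B^{ij};K),$$
where $K$ is tight on $A^i$, contains $b_j$, and does not contain $a_j$. As $f_H(A^{ij})=-1$, we have $K\ne H$. By (3),
$$A^i\subseteq H\cup K,\qquad B\subseteq H_i\cup H_j.$$

(a) We have $a_i,a_j\in A\cap H$. Since $b_i\in A^i-H$, we have $b_i,b_j\in A^{ij}\cap K$. For $s\ne i,j$, the element $a_s$ lies in $A\cap H$ or $A^{ij}\cap K$, and $b_s$ lies in $B^i\cap H_i$ or $B^j\cap H_j$.

(b) Both $H$ and $K$ are tight on $A^i$. Both differ from $H_i$, so $f_H(B^i)<0$ and $f_K(B^i)<0$ by (2). Thus each has more elements in $A^i$ than in $B^i$. By Lemma 3.4, each has more than $r/2$ elements in $A^i$, so they share an element of $A^i$. That element is not $a_j$, so it lies in $A^{ij}$. Take $X=A^{ij}$. ∎

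### 3.3. The third column

*Proof of Theorem 3.1.* Since $k\ge3$, there is a column $C$ other than $A$ and $B$. It is a good column in every position of $\mathcal P$.

Let $\mathcal G$ consist of the members of $\mathcal H$ that are tight on $C$ and meet $U$. For $G\in\mathcal G$, put
$$w(G)=|G\cap U|,\qquad c(G)=|C-G|=r-r_G.$$
By (3), the sets $G\cap U$ are pairwise disjoint, and so are the sets $C-G$.

**Claim.** *Let $(X,Y;F)\in\mathcal P$ and $x\in X\cap F$. Then $x$ lies in a unique $G\in\mathcal G$. If $G\ne F$, then $|G\cap X|=c(G)$, and either $G$ is active or $w(G)=2c(G)-1$.*

Uniqueness follows from disjointness. If $F$ is tight on $C$, then $G=F$ and there is nothing more to prove.

Otherwise, $(X,C;F)$ is a position, with a pairing supplied by the switching property. By Lemma 3.4, the partner $y\in C$ of $x$ is not in $F$. Moving at this pair gives a state whose bad column $C'=C-y+x$ violates a set $G$ that contains $x$ and is tight on $C$. So $G\in\mathcal G$. Lemma 3.4, applied after this move, gives $|G\cap(X\cup C)|=r$. Hence $|G\cap X|=r-r_G=c(G)$.

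The column $Y$ is a good column of this new state, so there are two cases.

- If $f_G(Y)<0$, then $(C',Y;G)$ is a position. Lemma 3.4 gives $|G\cap Y|=r-(r_G+1)$, and so $w(G)=2c(G)-1$.
- If $G$ is tight on $Y$, return to $(X,Y;F)$. By Lemma 3.4 we can move at the pair containing $x$. This yields an active set that contains $x$ and is tight on $Y$. Since $x\notin Y$, that set equals $G$ by (3).

This proves the Claim.

By the Claim and Lemma 3.5(a), the sets $G\cap U$, for $G\in\mathcal G$, partition $U$. Moreover, every inactive $G\in\mathcal G$ has $w(G)=2c(G)-1$.

Now let $G\in\mathcal G$ be active. Apply the Claim to the position given by Lemma 3.5(b), with $x\in X\cap G\cap K$. It gives $c(G)=r_G-1$. By Lemma 3.4,
$$w(G)=r=r_G+c(G)=2c(G)+1.$$

Since $\sum w(G)=2r$ and $\sum c(G)\le r$, at least half the members of $\mathcal G$ are active. Each active member covers exactly half of $U$, so either one or two members are active. In both cases $\mathcal G$ has exactly two members, say $G$ and $G'$. From
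$$2r=w(G)+w(G')\le2c(G)+2c(G')+2$$
we obtain $r_G+r_{G'}\le r+1$.

There are at least three active sets, so we can choose $(X,Y;F)\in\mathcal P$ with $F\ne G,G'$. By (2), $f_G(X)\le-1$ and $f_{G'}(X)\le-1$. But $G\cap X$ and $G'\cap X$ partition $X$, so
$$f_G(X)+f_{G'}(X)=r-r_G-r_{G'}\ge-1.$$
This contradiction proves the theorem. ∎

## 4. Proofs of Theorems 1 and 2

The following standard observation, and the alternating-path argument after it, come from the method of [DM].

**Lemma 4.1.** *Let $P,Q$ be disjoint independent sets of a strongly base orderable matroid. There is a matching between $P$ and $Q$, not necessarily perfect, such that every subset of $P\cup Q$ containing no matched pair is independent.*

*Proof.* Extend $P,Q$ to bases $\hat P,\hat Q$, and take $\varphi:\hat P\to\hat Q$ as in the definition. It fixes $\hat P\cap\hat Q$ pointwise, since every set $\hat P-x+\varphi(x)$ has size $|\hat P|$. Match $x\in P$ with $\varphi(x)$ whenever $\varphi(x)\in Q$. If $Z\subseteq P\cup Q$ contains no matched pair, then $Z$ lies in the basis $(\hat P-S)\cup\varphi(S)$, where $S=\{x\in\hat P:\varphi(x)\in Z\}$. ∎

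*Proof of Theorem 2.* Uniform matroids are strongly base orderable, and direct sums preserve this property. If every component of $M$ is uniform, the Davies–McDiarmid theorem applies. Otherwise, (S2) gives $M=M_0\oplus M_1$, where $M_0$ is connected, split and non-uniform, and $M_1$ is strongly base orderable.

Let $r=\operatorname{rk}(M_0)$. Take $\mathcal H$ from Lemma 2.1 for $M_0$, and put $r_H=\operatorname{rk}(H)$. The hypothesis gives $|E(M_0)|\le kr$ and $|H|\le kr_H$. Add dummy elements to $E(M_0)$ to obtain a set $E_0$ of size $kr$. Then $\mathcal H$ satisfies (1) on $E_0$.

Let $N'$ be $N$ with the dummies added as coloops. Let $M'$ be the direct sum of $M_1$ and the rank-$r$ uniform matroid on $E_0$. Both $M'$ and $N'$ are strongly base orderable, and each has a partition into $k$ independent sets. By Davies–McDiarmid, they have a partition into $k$ common independent sets. Each part of such a partition meets $E_0$ in exactly $r$ elements. Let $\mathcal T$ be the family of partitions of $E_0$ that arise in this way.

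We show that $\mathcal T$ is a switching family. Let $P,Q$ be two parts of a partition into common independent sets. Apply Lemma 4.1 to $P,Q$ in $N'$, and to $P-E_0,Q-E_0$ in $M_1$. The two matchings form a bipartite multigraph on $P\cup Q$ whose components are paths and cycles. Exchanging the two sides within any collection of components preserves independence in $N'$ and in $M_1$.

Elements of $E_0$ meet no edge of the second matching, so a component contains at most two of them. If it contains two, they are the ends of an alternating path of odd length. They then lie on opposite sides, and we pair them. The remaining elements of $E_0\cap(P\cup Q)$ lie in distinct components, and equally many are in $P$ as in $Q$. Pair those in $P$ with those in $Q$ arbitrarily. Any collection of our pairs can now be exchanged by switching the components that contain them. So $\mathcal T$ is a switching family.

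By Theorem 3.1, there is a partition into common independent sets of $M'$ and $N'$ in which every part meets $E_0$ in a good set. Delete the dummies. By Lemma 2.1(a), the resulting parts are independent in $M$ as well as in $N$. ∎

*Proof of Theorem 1.* The case $n=1$ is trivial, and $n=2$ is symmetric basis exchange. For $n\ge3$, restrict the matroid to $B_1\cup\dots\cup B_n$. The restriction is split [JS, Proposition 44]. Let $N$ be the direct sum of the rank-one uniform matroids on the sets $B_i$.

Theorem 2, with $k=n$, partitions the $n^2$ elements into $n$ common independent sets. Each must have size $n$, so each is a transversal basis. ∎

For $n\ge3$, this proof does not need the $n$-element sets $B_i$ to be bases. It is enough that their union has some partition into $n$ bases.

## 5. Proof of Theorem 3

The case $h=1$ is the paving case [GH]. Assume $h\ge2$, so that
$$n\ge4h^2+7h+5\ge17.5\,h.$$
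Restrict the matroid $M$ to $E=B_1\cup\dots\cup B_n$. A *coloop of a set* $X$ means a coloop of $M|X$. Every circuit has at least $n-h+1$ elements, which gives two facts.

**(G1)** If $X$ is a basis and $y\notin X$, then $y\in\operatorname{cl}(X-x)$ for at most $h$ elements $x\in X$. Indeed, these are the elements of $X$ outside the fundamental circuit of $y$.

**(G2)** A dependent $n$-element set has at most $h-1$ coloops.

Here (G1) takes over the role of (3).

### Step 1. A flat with no very large proper subflat

Put $F_0=E$. Suppose that $F_t$ is a flat of rank $n-t$, where $t\le h$. If possible, choose a flat $F_{t+1}\subset F_t$ of rank $n-t-1$ with
$$|F_t-F_{t+1}|\le(2t+3h)n.$$
If this process reached $F_{h+1}$, then
$$|F_{h+1}|\ge n^2-4h(h+1)n\ge n.$$
This is impossible, since $F_{h+1}$ has rank $n-h-1$ and any $n-h$ elements are independent.

So the process stops at $F=F_s$ for some $s\le h$. Every flat not containing $F$ then misses more than $(2s+3h)n$ elements of $E$.

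### Step 2. Anchors

Each $B_i$ contains a basis $D_i$ of $M/F$, of size $s$. Give the elements of $D_i$ colour $i$. Partition $D_1\cup\dots\cup D_n$ into bases $S_1,\dots,S_n$ of $M/F$ so as to maximise the sum, over the parts, of the number of colours present.

We claim that no part repeats a colour. Suppose that $e$ has a repeated colour in a part $S$. The colours of $S$ occur on at most $s^2<n$ elements, so some part $S'$ contains none of them. By symmetric exchange, there is $e'\in S'$ such that $S-e+e'$ and $S'-e'+e$ are bases of $M/F$. The first has more colours than $S$, and the second has at least as many as $S'$. This contradicts maximality.

We can therefore arrange $E$ in an $n\times n$ array whose $i$th row is $B_i$ and whose $j$th column contains $S_j$. We consider only arrays with these properties, and call the elements of the sets $S_j$ *anchors*. Every column has $s$ anchors and spans $M$ together with $F$. So the closure of a dependent column $A$ does not contain $F$, and Step 1 gives
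$$|E-\operatorname{cl}(A)|>(2s+3h)n.\tag{6}$$

Call an array *optimal* if it maximises the sum of the ranks of its columns. Suppose, for a contradiction, that an optimal array has a dependent column.

### Step 3. Moves

Write $a_i,x_i,y_i$ for the entries in row $i$ of columns $A,X,Y$. Let $A$ be a dependent column of an optimal array, and let $X$ be another column. Call row $i$ *usable for $(A,X)$* if:

- neither $a_i$ nor $x_i$ is an anchor;
- $a_i$ is not a coloop of $A$;
- $x_i\notin\operatorname{cl}(A)$.

The *move* in a usable row exchanges $a_i$ and $x_i$. It raises the rank of $A$ by one. By optimality it lowers the rank of $X$ by one, and the new array is optimal. Hence
$$x_i\text{ is a coloop of }X,\qquad a_i\in\operatorname{cl}(X-x_i).\tag{7}$$
In particular, if at least $h$ rows are usable, then $X$ is a basis by (G2).

When $X$ is a basis, the new column $X'=X-x_i+a_i$ has rank $n-1$, and its only circuit is the fundamental circuit of $a_i$ with respect to $X$. Thus, for $j\ne i$,
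$$\operatorname{cl}(X')=\operatorname{cl}(X-x_i),\qquad x_j\text{ is a coloop of }X'\iff a_i\in\operatorname{cl}(X-x_j).\tag{8}$$

### Step 4. A dependent column with small closure

For a dependent column $A$, put
$$\lambda(A)=\frac{|\operatorname{cl}(A)-A|}{n-1}.$$
This is the average number of elements of $\operatorname{cl}(A)$ in the other columns.

Suppose that $m\ge h$ rows are usable for $(A,X)$. Then $X$ is a basis, and (G1) gives
$$\sum_{i\text{ usable}}|\operatorname{cl}(X-x_i)-X|\le hn(n-1).$$
So one of these moves produces a column $X'$ with
$$\operatorname{rk}(X')=n-1,\qquad\lambda(X')\le hn/m.\tag{9}$$

We apply this twice. Start with any dependent column $A$. From $E-\operatorname{cl}(A)$, discard all anchors, and all elements in rows where $A$ has an anchor or a coloop. At most $(2s+h)n$ elements are discarded. By (6), more than $2hn$ remain, so some column has at least $2h$ usable rows. By (9), we obtain an optimal array with a dependent column satisfying $\lambda\le n/2$.

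Some other column now has at least $n/2$ elements outside the closure of this dependent column. At least $n/2-3h\ge h$ rows are usable for this pair of columns. Applying (9) again gives an optimal array with a column, which we again call $A$, such that
$$\operatorname{rk}(A)=n-1,\qquad\lambda(A)\le\frac{hn}{n/2-3h}\le\frac{70h}{23}<3.1\,h.$$

Fix this array. Let $X,Y$ be two other columns containing the fewest elements of $\operatorname{cl}(A)$. Together they contain fewer than $6.2h$ such elements. Let $I$ be the set of rows usable for both $(A,X)$ and $(A,Y)$. Allowing for the anchors of the three columns and the coloops of $A$, we get
$$|I|\ge n-6.2h-3h-(h-1)>7h+1.$$
So $X$ and $Y$ are bases. For $i\in I$, the sets
$$A_i=A-a_i+x_i,\qquad A_i'=A-a_i+y_i$$
are also bases.

### Step 5. Two routes for the defect

Choose an ordered triple $(i,j,l)$ of distinct rows of $I$ uniformly at random. Consider the following events:

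- (E1) $a_i\in\operatorname{cl}(X-x_l)$;
- (E2) $a_l\in\operatorname{cl}(X-x_i)$;
- (E3) $a_i\in\operatorname{cl}(Y-y_j)$;
- (E4) $x_j\in\operatorname{cl}(Y-y_i)$;
- (E5) $y_j\in\operatorname{cl}(X-x_l)$;
- (E6) $a_l\in\operatorname{cl}(X-x_j)$;
- (E7) $y_i\in\operatorname{cl}(A_i-a_l)$.

For each event, condition on the index of the element on the left. This fixes that element and a basis not containing it. By (G1), the event has probability at most $h/(|I|-1)<1/7$. We can therefore fix a triple for which none of the seven events occurs.

*First route.* Move in row $i$ between $A$ and $X$, obtaining $A_i$ and $X'=X-x_i+a_i$. Since (E1) and (E2) fail, (8) shows that row $l$ is usable for $(X',A_i)$. By (7),
$$x_l\in\operatorname{cl}(A_i-a_l).\tag{10}$$

*Second route.* Return to the fixed array. Move in row $i$ between $A$ and $Y$, obtaining $A_i'$ and $Y'=Y-y_i+a_i$. Since (E3) and (E4) fail, row $j$ is usable for $(Y',X)$. That move produces $X''=X-x_j+y_j$. Since (E5) and (E6) fail, row $l$ is usable for $(X'',A_i')$. By (7),
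$$x_l\in\operatorname{cl}(A_i'-a_l).\tag{11}$$

Put $T=A-\{a_i,a_l\}$. By (10) and (11), $x_l$ lies in both $\operatorname{cl}(T+x_i)$ and $\operatorname{cl}(T+y_i)$. It does not lie in $\operatorname{cl}(T)$, because $x_l\notin\operatorname{cl}(A)$. The exchange property of closure now gives
$$y_i\in\operatorname{cl}(T+x_l)\subseteq\operatorname{cl}(T+x_i)=\operatorname{cl}(A_i-a_l).$$
This is event (E7), a contradiction.

Hence every column of an optimal array is a basis. These columns are the required $n$ transversal bases. ∎

## References

[AB] R. Aharoni and E. Berger, The intersection of a matroid and a simplicial complex, *Trans. Amer. Math. Soc.* 358 (2006), 4895–4917.

[BJM] K. Bérczi, Á. Jánosik and B. Mátravölgyi, Cyclic ordering of split matroids, arXiv:2411.01061.

[BKPS] M. Bucić, M. Kwan, A. Pokrovskiy and B. Sudakov, Halfway to Rota's basis conjecture, arXiv:1810.07462.

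[BKSYY] K. Bérczi, T. Király, T. Schwarcz, Y. Yamaguchi and Y. Yokoi, Hypergraph characterization of split matroids, *J. Combin. Theory Ser. A* 194 (2023), 105697.

[BS] K. Bérczi and T. Schwarcz, Exchange distance of basis pairs in split matroids, *SIAM J. Discrete Math.* 38 (2024); arXiv:2203.01779.

[Cha] W. Chan, An exchange property of matroid, *Discrete Math.* 146 (1995), 299–302.

[Che] M. Cheung, Computational proof of Rota's basis conjecture for matroids of rank 4, manuscript, 2012.

[CM] A. Cameron and D. Mayhew, Excluded minors for the class of split matroids, arXiv:1707.02239.

[DM] J. Davies and C. McDiarmid, Disjoint common transversals and exchange structures, *J. London Math. Soc.* (2) 14 (1976), 55–62.

[Dr] A. A. Drisko, On the number of even and odd Latin squares of order $p+1$, *Adv. Math.* 128 (1997), 20–35.

[FM] B. Friedman and S. McGuinness, Girth conditions and Rota's basis conjecture, arXiv:1908.01216.

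[GH] J. Geelen and P. J. Humphries, Rota's basis conjecture for paving matroids, *SIAM J. Discrete Math.* 20 (2006), 1042–1045.

[Gl] D. G. Glynn, The conjectures of Alon–Tarsi and Rota in dimension prime minus one, *SIAM J. Discrete Math.* 24 (2010), 394–399.

[HR] R. Huang and G.-C. Rota, On the relations of various conjectures on Latin squares and straightening coefficients, *Discrete Math.* 128 (1994), 225–236.

[JS] M. Joswig and B. Schröter, Matroids from hypersimplex splits, *J. Combin. Theory Ser. A* 151 (2017), 254–284.

[MS] R. Montgomery and L. Sauermann, Asymptotically-tight packing and covering with transversal bases in Rota's basis conjecture, preprint, 2025.

[P1] *Rota's basis conjecture in dimension and characteristic $p$*, arXiv:2612.11136.

[P2] *Rota's basis conjecture for random trees*, arXiv:2612.13854.

[W] M. Wild, On Rota's problem about $n$ bases in a rank $n$ matroid, *Adv. Math.* 108 (1994), 336–345.

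[YY] Y.-C. Yu and C. H. Yuen, White's conjecture for paving matroids, arXiv:2510.04163.
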